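\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\title{Entanglement statistics of polymers in the cubic lattice\\ and unknotting along Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Knot Entropy Conjecture predicts that $n$-edge lattice polygons of any fixed knot-type have the same exponential growth rate as unknots. It has been proved in a narrow tube. We prove the equality of growth rates in the unconfined cubic lattice, for every knot-type, among polygons that bound a minimal genus Seifert surface of controlled size. For example, the surface may have area $n^{4/3-\epsilon}$ and $n^{o(1)}$ sheets through each unit cube. Nothing is assumed about the density of the polygon or the localization of its knot. For the upper bound, we cut the surface along a grid and rebuild the boundaries of the pieces as lattice unknots. For the lower bound, we attach unknots to a backbone. The unrestricted equality of growth rates is shown to be equivalent to the statement that these polygons are not exponentially rare. That statement remains open.
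\end{abstract}

\section{Introduction}

Lattice polygons are a standard model for knotting in ring polymers. Sumners and Whittington \cite{SW} and Pippenger \cite{Pip} proved that all but exponentially few long polygons in $\Z^3$ are knotted. The next problem is to count the polygons of one knot-type. Let $p_n(K)$ be the number of $n$-edge polygons of knot-type $K$, up to translation. For the unknot $0_1$, the limit $\mu_{0_1}=\lim p_n(0_1)^{1/n}$ exists \cite{SW}. Here and below, $n$ is even.

\begin{conj}[Knot Entropy (KE) Conjecture \cite{OTJW}]
If $K$ has $f_K$ prime factors, then $p_n(K)\sim B_Kn^{f_K}p_n(0_1)$ for a constant $B_K>0$. In particular,
\begin{equation}\label{eq:KE}
\lim_{n\to\infty}p_n(K)^{1/n}=\mu_{0_1}.
\end{equation}
\end{conj}

Simulations support the conjecture; see for example \cite{OTJW,CDSSU}. It is known that $\liminf p_n(K)^{1/n}\ge\mu_{0_1}$ and that each knot-type is exponentially rare \cite{SSW}, but \eqref{eq:KE} is open for every non-trivial knot; see \cite{JOT} for a recent account. Beaton, Ishihara, Atapour, Eng, Vazquez, Shimokawa and Soteros \cite{BIA} proved the conjecture, up to the constant, in the $\infty\times2\times1$ tube. There every prime factor is a 4-plat, and it can be removed by inserting a braid of bounded length.

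In this paper we work in the whole lattice and with arbitrary knots. We take from \cite{BIA} the plan of converting a knotted polygon into unknots by a small modification, but we use a Seifert surface to find the modification. The cost then depends on the size of the surface.

Size is measured with the dual lattice, whose vertex set is $(\Z+\frac12)^3$. For a surface $F$ and a dual edge $e$, let $w_F(e)$ be the number of points of $F\cap e$. Define the \emph{area}, the \emph{sheet number} and the \emph{$q$-energy} of $F$ by
\[
a(F)=\sum_e w_F(e),\qquad m(F)=\max_e w_F(e),\qquad E_q(F)=\sum_e w_F(e)^q .
\]
For a surface made of lattice plaquettes, $a(F)$ is the number of plaquettes. Let $p_n(K;A,M)$ count the $n$-edge polygons of type $K$ that bound a minimal genus Seifert surface with $a(F)\le A$ and $m(F)\le M$. For a polygon $\omega$, let $E_q(\omega)$ be the least $q$-energy of a minimal genus Seifert surface, and let $p_n(K;E_q\le E)$ count the $n$-edge polygons of type $K$ with $E_q(\omega)\le E$. Our main result is the following.

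\begin{thm}\label{thm:main}
Let $K$ be any knot-type.
\begin{enumerate}
\item[(a)] If $M_n\to\infty$, $A_n/n\to\infty$ and $M_n^4A_n=o(n^{4/3})$, then
\[
\lim_{n\to\infty}p_n(K;A_n,M_n)^{1/n}=\mu_{0_1}.
\]
\item[(b)] Let $q>8$ and $\theta_q=\dfrac{q-8}{3(q+4)}$. If $Q_n\to\infty$ and $Q_n=o(n^{\theta_q})$, then
\[
\lim_{n\to\infty}p_n(K;E_q\le Q_nn)^{1/n}=\mu_{0_1}.
\]
\end{enumerate}
\end{thm}

The constant in Theorem~\ref{thm:main} is the growth constant of \emph{all} unknots in $\Z^3$. The polygons counted may be compact, and the knot may extend through the whole polygon. Scaling suggests an area of order $n^{2\nu}\approx n^{1.18}$ for a swollen ring, where $\nu$ is the metric exponent. This is below the threshold $n^{4/3}$, although we make no use of this heuristic.

Theorem~\ref{thm:main} falls short of \eqref{eq:KE}, because some polygons bound only much larger surfaces (see \cite{HLT}). It also says nothing about the factor $n^{f_K}$. It does show that any failure of \eqref{eq:KE} must come entirely from polygons with large Seifert surfaces. It also gives \eqref{eq:KE} once these polygons receive a vanishingly weak Boltzmann penalty.

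For the upper bound we cut the surface along the walls of a cubic grid. All but boundedly many of the pieces are discs, so their boundaries are unknots. These boundaries are not lattice curves, since they include arcs in the walls which wind between the strands of the polygon. If the polygon is dense, there is no lattice room for such arcs. The main construction realizes them nonetheless, at a cost that is small compared with $n$. For the lower bound we build polygons with small Seifert surfaces and nearly full entropy.

Section~\ref{sec:back} contains definitions. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower} and combined in Section~\ref{sec:proof}. Section~\ref{sec:cons} gives consequences for the KE Conjecture, and Section~\ref{sec:disc} describes what remains to be done.

\section{Background and definitions}\label{sec:back}

Write $\kappa_{0_1}=\log\mu_{0_1}$. The letter $c$ denotes an absolute constant whose value may change. We use two known facts about unknots. Concatenation gives $p_m(0_1)p_n(0_1)\le2p_{m+n}(0_1)$ \cite{SW}, and therefore
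\begin{equation}\label{eq:super}
p_n(0_1)\le 2\mu_{0_1}^n\quad\text{for all }n.
\end{equation}
Next, let $\mathbb T_W=\{x\ge0,\ 0\le y,z\le W\}$. The $n$-edge unknots in $\mathbb T_W$ that meet the plane $x=0$ have a growth constant $\mu_{W,0_1}$, and (see \cite[Section 2.1]{BIA})
\begin{equation}\label{eq:tube}
\lim_{W\to\infty}\mu_{W,0_1}=\mu_{0_1}.
\end{equation}

\subsection{Spanning surfaces}

A \emph{spanning surface} of a polygon $\omega$ is a compact connected piecewise linear surface $F$, embedded in $\mathbb R^3$, with boundary $\omega$. It need not be orientable or consist of plaquettes. We always assume that it misses the dual vertices and is transverse to the dual edges and dual squares. The area $a(F)$ is then the usual weight of normal surface theory (see \cite{JR}). Let $b(F)=1-\chi(F)$ be the first Betti number. A minimal genus Seifert surface of a knot $K$ has $b(F)=2g(K)$.

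\subsection{Grids, cell curves and dilation}

Fix integers $M\ge1$, $s$ and $\ell$ such that
\begin{equation}\label{eq:par}
s\text{ is even},\qquad s\ge w:=10M,\qquad s\text{ divides }\ell .
\end{equation}
A \emph{grid} consists of three families of parallel dual planes, called \emph{walls}, with spacing $\ell$. It divides space into closed cubes, called \emph{cells}, each containing $\ell^3$ lattice sites. Each cell is subdivided into cubical \emph{blocks} of side $s$. Each face of a cell is thereby subdivided into \emph{tiles} of $s\times s$ dual squares.

A \emph{cell curve} in a cell $C$ is a piecewise linear simple closed curve $\gamma\subset C$ with two properties. Its part in the interior of $C$ is non-empty and runs along lattice edges. Its part in $\partial C$ is a union of arcs, which miss the dual vertices and cross dual edges transversally. We call the two parts the \emph{lattice arcs} and the \emph{wall arcs}. They meet at the centres of certain dual squares, and the lattice edges through these centres are the \emph{legs} of $\gamma$. Let $\lambda(\gamma)$ be the number of points in which $\gamma$ meets dual edges. Every wall arc crosses a dual edge, so there are at most $2\lambda(\gamma)$ legs.

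The \emph{dilation} of $C$ is obtained by inserting $2w$ new lattice planes between consecutive blocks, in each of the three directions. The sites then fill a box $\widehat C$ of side at most $3\ell$. Each block is translated, and an edge joining two blocks becomes a straight path with $2w$ new vertices. The lattice arcs of $\gamma$ can be recovered from their dilations.

\section{Upper bound: Unknotting lattice polygons along spanning surfaces}\label{sec:upper}

Let $\mathcal P_n(b,A,M,B)$ be the set of $n$-edge polygons, of any knot-type and up to translation, that have a spanning surface $F$ with
\[
b(F)\le b,\qquad a(F)\le A,\qquad \#\{e: w_F(e)>M\}\le B .
\]
The goal of this section is the following bound.

\begin{thm}\label{thm:count}
For all $n$, $b\ge0$, $B\ge0$, $A\ge n$, $M\geq 1$ and even $s\ge10M$,
\begin{equation}\label{eq:count}
\log|\mathcal P_n(b,A,M,B)|\le\kappa_{0_1}n+c\left[\frac{Mn}{s}+(b+1)s^{12}\Big(\frac An\Big)^3+Bs^8\Big(\frac An\Big)^2\right].
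\end{equation}
\end{thm}

Section~\ref{ssec:cut} cuts a polygon into cell curves, most of them unknotted. Section~\ref{ssec:close} turns a cell curve into a lattice polygon. Section~\ref{ssec:count} counts the results.

\subsection{Cutting a spanning surface}\label{ssec:cut}

Let $F$ span $\omega$, and fix a grid. For a cell $C$, the set $F\cap\partial C$ consists of disjoint arcs and closed curves. The ends of the arcs are exactly the points of $\omega\cap\partial C$. Ignore the closed curves. The arcs together with $\omega\cap C$ form disjoint cell curves, which we call the \emph{cell curves of $F$}. Each vertex of $\omega$ lies on exactly one of them.

\begin{lem}\label{lem:cut}
At most $2b(F)$ of the cell curves of $F$ are knotted.
\end{lem}

\begin{proof}
Replace every cell by a slightly smaller concentric cube. By general position this changes each cell curve by an isotopy, and the arcs belonging to different cells become disjoint. Cut $F$ along all these arcs. Each cell curve is then a boundary component of the cut surface. If its component of the cut surface is a disc, the curve is unknotted.

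A cut raises the Euler characteristic by one and the number of components by at most one. Every component has boundary, so the first Betti numbers of the components sum to at most $b(F)$. A component which is not a disc has Betti number $\beta\ge1$, and has at most $\beta+1\le2\beta$ boundary curves. Summing over these components proves the lemma.
\end{proof}

\subsection{Realizing a cell curve in the lattice}\label{ssec:close}

A cell may have a leg at nearly every dual square of its boundary. Spreading the legs apart by a fixed factor would then cost on the order of $\ell^3$ edges, which is as much as the cell contains. We use instead the narrow gaps made by the dilation, and treat the legs of each tile one at a time. The idea of moving strands one at a time through spare sites is related to the embedding of links of small trunk in tubes \cite{IPS}.

\begin{prop}\label{prop:close}
Assume \eqref{eq:par}, and let $\gamma$ be a cell curve in $C$ that meets each dual edge at most $M$ times. There is a lattice polygon $\pi(\gamma)$ with the following properties.
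\begin{enumerate}
\item[(i)] It has the same knot-type as $\gamma$.
\item[(ii)] Its part in $\widehat C$ is the dilation of the lattice arcs of $\gamma$, and it leaves $\widehat C$ exactly along the legs.
\item[(iii)] It has at most $cs^3M\lambda(\gamma)$ vertices outside $\widehat C$.
\end{enumerate}
\end{prop}

\begin{proof}
Over each face of $\widehat C$, measure \emph{height} outwards from the last layer of sites. In each lattice plane parallel to the face, a tile is represented by sites $(i,j)$ with $1\le i,j\le s$. Its \emph{plot} is the set $1-w\le i,j\le s+w$. Its \emph{column} is the part of the lattice over the plot at heights $\ge2w$. Plots on one face are disjoint, and they overhang $\widehat C$ by only $w$. Hence all the columns are disjoint.

Each dual edge on the boundary of the tile has a \emph{lane}. This is the row of $w$ sites of the plot which leads straight out from the tile across that edge. Along each side of the tile, join the $s$ lanes into a serpentine path by running out along the first, back along the second, and so on. Since $s$ is even, this path starts and ends next to the tile, and it is the same whichever end of the side we start from. Link the four serpentines through the sites $(0,s+1)$, $(0,0)$ and $(s+1,0)$. The resulting lattice path is the \emph{track}. It runs once round the tile, and its two ends lie next to the site $(s+1,s+1)$.

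\medskip\noindent\emph{Step 1: the base.}
Extend each leg straight up to height $2w$. Let $e$ be a dual edge on the boundary of a tile, and suppose that $\gamma$ meets $e$ in $k\le M$ points. Assign to these points the $k$ innermost sites of the lane of $e$, at height $2w$. Do this so that their order along the track is their order along the boundary of the tile.

The edge $e$ belongs to two tiles, whose serpentines along the common side are mirror images. A point of $\gamma\cap e$ is therefore assigned two sites, at the same distance $d\le w$ from their respective tiles. Join these two sites by a path in the lattice plane containing both lanes. If the tiles lie on one face, the path descends to height $w+d-1$, crosses over and ascends. If they lie on adjacent faces, it descends from both sites to the point at height $d$ over both faces.

The paths belonging to one edge $e$ are nested. They avoid $\widehat C$, the legs, and the paths belonging to other edges. Step 1 uses at most $cw\lambda(\gamma)$ vertices. At the foot of each column we now have legs on the sites of the tile, and further strands, called \emph{wires}, on the track.

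\medskip\noindent\emph{Step 2: sweeping a tile.}
Remove the squares of the tile one at a time, in the order
\[
(1,1),(2,1),\dots,(s,1),(1,2),\dots,(s,s).
\]
The remaining squares always form a disc. Its boundary has length at most $4s$ and passes through the outer corner $v$ of the square $(s,s)$. Cut this boundary at $v$ and call the resulting path the \emph{frontier}. The points of $\gamma$ on the frontier are linearly ordered. At the start they correspond, in order, to the wires, and we refer to them as wires throughout.

Removing a square $\sigma$ replaces an arc $\alpha\subset\partial\sigma$ of the frontier by the complementary arc $\alpha'$. The wall arcs meet $\sigma$ in disjoint arcs, at most one of which ends at a leg. We can sweep the frontier across $\sigma$ so that the ordered list of wires changes by a sequence of three kinds of \emph{event}:
\begin{itemize}
\item two consecutive wires are joined and disappear;
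\item two consecutive wires are created;
\item the leg in $\sigma$ is absorbed, and becomes a wire at some place in the list.
\end{itemize}
Indeed, if the arc from the leg ends on $\alpha$, first absorb the leg and join it to the corresponding wire. Then make the joins for arcs with both ends on $\alpha$, innermost first. Then make the creations for arcs with both ends on $\alpha'$, outermost first. If the arc from the leg ends on $\alpha'$, absorb the leg last.

There are never more than $4sM+1\le sw/2$ wires, and at the end there are no wires or legs. A square contributes at most three events for each point of $\gamma$ on its boundary. So there are at most $6\lambda(\gamma)$ events on the whole of $\partial C$.

\medskip\noindent\emph{Step 3: building the column.}
We carry out the events of a tile at increasing heights in its column, keeping the wires on the track and in order. At each height we perform one of the operations below, and all other wires and legs pass straight up.

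A wire can \emph{slide} along an unoccupied part of the track. Any placement of the wires can be changed into any other with the same order by sliding each wire at most once. To do so, first move the wires that must go towards the start of the track, in increasing order, and then the others, in decreasing order.

To join two consecutive wires, slide them to consecutive sites of the track and connect them by an edge. To create two wires, clear two consecutive sites at the required place in the order, connect them by an edge, and continue both upwards.

To absorb the leg at $(i,j)$, note that $(0,j)$ lies on the track, with at least $sw$ sites of the track on each side of it. Slide the wires so that $(0,j)$ is empty and has the required wires on each side. The sites $(1,j),\dots,(i-1,j)$ are empty, because their squares have been removed. Lead the leg through them to $(0,j)$.

Each event takes at most $sw$ heights, and a plot has at most $9s^2$ sites. So the columns together use at most $54s^3w\lambda(\gamma)$ vertices above their feet. The union of the dilated lattice arcs, the base and the columns is a self-avoiding lattice curve $\pi(\gamma)$ satisfying (ii) and (iii).

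\medskip\noindent\emph{Step 4: the knot-type.}
We deform $\gamma$ into $\pi(\gamma)$. The dilation is realized by an isotopy which translates the blocks and stretches thin neighbourhoods of the planes between them. Afterwards the wall arcs are unchanged within each tile. They cross the gaps between tiles in segments perpendicular to the sides.

The wall arcs are disjoint curves on the boundary of a box. We may therefore lift them away from the box by any amount that varies along the arcs, lengthening the legs accordingly, without changing the knot-type. Keep the segments in the gaps low. Lift each point of a tile to the height at which the frontier passes over it. The section at height $t$ over the tile then consists of the legs not yet absorbed, in their original positions, and of the wires on the current frontier $\Gamma_t$.

Join $v$ by a segment to the opening between the two ends of the track. Cut along this segment, the region between $\Gamma_t$ and the track is a disc $\Delta_t$. It varies continuously with $t$ and contains no unabsorbed leg. Push the wires across $\Delta_t$ onto the track, preserving their order, and draw each leg across $\Delta_t$ as it is absorbed. This is a height-preserving isotopy.

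The result has the same sequence of events as the column of Step 3, and can differ from it in only two ways. The wires may stand at different places on the track, which does not matter because their order is the same. A leg may reach the track by a different route, which does not matter because both routes lie in the disc $\Delta_t$.

It remains to compare the bases. Slant each lane within the unit strip over its dual edge, so that each serpentine meets every plane perpendicular to its side once. We can arrange that the sites assigned in Step 1 lie in the planes of the corresponding points of $\gamma$. At the foot of the column, the push onto the track can then be made within these planes. Each segment crossing a gap lies alone in its plane, and so can be given the shape of the corresponding path of Step 1. These paths are nested, so removing the slant creates no intersections. This proves (i).
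\end{proof}

\subsection{Counting the pieces}\label{ssec:count}

Fix the parameters of Theorem~\ref{thm:count}. Let $\ell$ be the least multiple of $s$ with $\ell\ge s^4A/n$. Then
\begin{equation}\label{eq:ell}
s^4\le\ell\le2s^4A/n,\qquad s^3MA/\ell\le Mn/s .
\end{equation}
Put $h=1+5n/\ell$ and $D=2b\ell^3+40B\ell^2$. The next result plays the part of the braid insertion theorem of \cite{BIA}.

\begin{thm}\label{thm:unknot}
For each $\omega\in\mathcal P_n(b,A,M,B)$ there is a grid that cuts $\omega$ into at most $h$ arcs and has the following property. Some of the arcs, containing at most $D$ vertices in all, can be discarded so that the rest are the lattice arcs of unknotted cell curves $\gamma$ to which Proposition~\ref{prop:close} applies. The unknots $\pi(\gamma)$ have total length at most $n+cMn/s$.
\end{thm}

\begin{proof}
Let $F$ be a spanning surface as in the definition of $\mathcal P_n$. Call a dual edge \emph{heavy} if $w_F(e)>M$. Choose one of the $\ell^3$ grids uniformly at random. A given lattice edge crosses a wall with probability $1/\ell$, and joins two blocks with probability $1/s$. A given dual edge lies in a wall with probability at most $2/\ell$. By Markov's inequality, some grid satisfies all of the following:
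\begin{itemize}
\item at most $5n/\ell$ edges of $\omega$ cross walls;
\item at most $5n/s$ edges of $\omega$ join two blocks;
\item the sum of $w_F(e)$ over dual edges in walls is at most $10A/\ell$;
\item at most $10B/\ell$ heavy edges lie in walls.
\end{itemize}
Discard the knotted cell curves of $F$, and all cell curves in cells with a heavy edge on their boundary. A dual edge lies on the boundary of at most four cells. By Lemma~\ref{lem:cut}, at most $(2b+40B/\ell)\ell^3=D$ vertices are discarded.

The remaining curves are unknotted, meet each dual edge at most $M$ times, and satisfy $\sum\lambda(\gamma)\le40A/\ell$. Dilation adds at most $10wn/s$ vertices. Proposition~\ref{prop:close} adds at most $cs^3MA/\ell$ more. Now apply \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Theorem~\ref{thm:unknot} to $\omega$, and translate so that the grid is a fixed one. By Proposition~\ref{prop:close}(ii), the following data determine $\omega$ up to translation.
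\begin{enumerate}
\item The set of cells met by $\omega$, up to translation. This is a connected set of at most $h$ cells, so there are at most $c^h$ possibilities.
\item The numbers of retained cell curves and of discarded arcs in each of these cells. These numbers sum to at most $h$, so there are at most $c^h$ possibilities.
\item For each discarded arc, its first vertex in its cell, its number of vertices, and the directions of its edges, including the two that cross walls. Altogether there are at most $(c\ell^6)^h6^D$ possibilities.
\item For each retained curve $\gamma$, the length of $\pi(\gamma)$ and its position relative to $\widehat C$. Since $\partial C$ has $12\ell^2$ dual edges and $M\le s\le\ell$, the length is at most $c\ell^7$. As $\pi(\gamma)$ meets $\widehat C$, there are at most $(c\ell^{17})^h$ possibilities altogether.
\item The unknots $\pi(\gamma)$, up to translation. Given their lengths, \eqref{eq:super} leaves at most $2^h\mu_{0_1}^{n+cMn/s}$ possibilities.
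\end{enumerate}
Hence
\[
\log|\mathcal P_n(b,A,M,B)|\le\kappa_{0_1}n+c\,(Mn/s+D+h\log\ell).
\]
Since $\ell\ge s^4$, we have $h\log\ell\le c(n/s+\ell^3)$. Substituting $\ell\le2s^4A/n$ gives \eqref{eq:count}.
\end{proof}

\section{Lower bound: Polygons with small Seifert surfaces}\label{sec:lower}

Concatenating polygons in a chain does not give the lower bound directly, because the disc of one polygon may have to pass over all the later ones. We avoid this by attaching each polygon at a single edge.

\begin{prop}\label{prop:lower}
For every knot-type $K$ and $\delta>0$ there are constants $M_0$ and $Q_0$ such that
\[
\liminf_{n\to\infty}\frac1n\log p_n(K;Q_0n,M_0)\ge\kappa_{0_1}-\delta .
\]
\end{prop}

\begin{proof}
Let $\epsilon>0$, and let $e_0$ be the edge from $(0,0,0)$ to $(0,1,0)$. Fix a polygon $\pi_K$ of type $K$ that lies in $x\ge0$ and contains $e_0$. Let $n_K$ be its length.

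By \eqref{eq:tube}, choose $W\ge n_K$ with $\log\mu_{W,0_1}>\kappa_{0_1}-\epsilon$. A polygon in $\mathbb T_W$ that meets $x=0$ has an edge in that plane, and there are boundedly many such edges. Choose the most frequent one, interchange $y$ and $z$ if necessary, and translate it to $e_0$. For all large even $r$ we obtain a set $\mathcal U$ of $r$-edge unknots in $[0,r]\times[-W,W]^2$, all containing $e_0$, with
\[
\log|\mathcal U|\ge(\kappa_{0_1}-2\epsilon)r .
\]

For $\pi\in\mathcal U\cup\{\pi_K\}$, replace $e_0$ by the three-edge path through $e_1=e_0-(1,0,0)$. The resulting polygon $\pi'$ lies in the box $X=[-1,r+1]\times[-W-1,W+1]^2$ and meets $\partial X$ only in $e_1$. The closure of $S^3\setminus X$ is a ball that meets $\pi'$ in an arc of its boundary. An isotopy fixing $\pi'$ shrinks this ball into a small neighbourhood of the arc, on the side away from any given Seifert surface. So $\pi'$ has a minimal genus Seifert surface $F_\pi\subset X$ that meets $\partial X$ only in $e_1$. Fix one for each $\pi$. There are finitely many, so their areas and sheet numbers are bounded.

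Given a large even $n$, set
\[
J=\left\lfloor\frac{n-n_K-4}{r+4W+6}\right\rfloor,\qquad 2L+2=n-n_K-Jr .
\]
Then $L\ge J(2W+3)+1$. Start with the rectangle $[-2,-1]\times[0,L]\times\{0\}$. Choose any $\pi_1,\dots,\pi_J\in\mathcal U$ and put $\pi_0=\pi_K$. For $0\le i\le J$, translate $F_{\pi_i}$ by $i(2W+3)$ in the $y$ direction and glue it to the rectangle along its copy of $e_1$.

The translated boxes are disjoint. The union is therefore an embedded orientable surface of genus $g(K)$, with bounded sheet number and area $O(n)$. Its boundary is an $n$-edge polygon of type $K$. Different choices give different polygons up to translation, so there are $|\mathcal U|^J$ of them. Their growth rate is at least $(\kappa_{0_1}-2\epsilon)r/(r+4W+6)$. Take $\epsilon$ small and then $r$ large.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first record the upper bounds in a form that is uniform in the knot-type.

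\begin{prop}\label{prop:uniform}
\begin{enumerate}
\item[(a)] If $A\ge n$ and $\eta:=(b+1)M^{12}A^3/n^4\le1$, then
\[
\log|\mathcal P_n(b,A,M,0)|\le(\kappa_{0_1}+c\eta^{1/13})\,n .
\]
\item[(b)] Let $q>8$, $Q_n\ge1$ and $(b_n+1)Q_n^{1/\theta_q}=o(n)$. The number of $n$-edge polygons having a spanning surface with $b(F)\le b_n$ and $E_q(F)\le Q_nn$ is at most $\mu_{0_1}^{n+o(n)}$.
\end{enumerate}
\end{prop}

\begin{proof}
In Theorem~\ref{thm:count} take $s=10Mt$, where $t$ is a positive integer.

(a) The error term in \eqref{eq:count} is at most $cn(1/t+\eta t^{12})$. Take $t=\lceil\eta^{-1/13}\rceil$.

(b) For every $M$, these polygons lie in $\mathcal P_n(b_n,Q_nn,M,Q_nn/M^q)$. The error term, divided by $n$, is at most
\[
c\left[\frac1t+\frac{(b_n+1)t^{12}M^{12}Q_n^3}{n}+t^8Q_n^3M^{8-q}\right].
\]
Fix $t$ and take $M=\lceil(t^9Q_n^3)^{1/(q-8)}\rceil$. The third term is then at most $1/t$. Since $3+36/(q-8)=1/\theta_q$, the second term is at most $(b_n+1)Q_n^{1/\theta_q}/n$ times a constant depending on $t$ and $q$. It therefore tends to zero. Let $n\to\infty$ and then $t\to\infty$.
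\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Proposition~\ref{prop:uniform} with $b=2g(K)$. In case (a), the hypothesis $M_n^4A_n=o(n^{4/3})$ says exactly that $\eta\to0$.

For the lower bounds, fix $\delta>0$ and take $M_0$ and $Q_0$ from Proposition~\ref{prop:lower}. For large $n$ we have $M_n\ge M_0$ and $A_n\ge Q_0n$. Also $E_q(F)\le m(F)^{q-1}a(F)$, and $Q_n\ge M_0^{q-1}Q_0$ for large $n$. So in both cases the count is eventually at least $p_n(K;Q_0n,M_0)$. Let $\delta\to0$.
\end{proof}

\section{Consequences for the knot entropy}\label{sec:cons}

Theorem~\ref{thm:main} turns the comparison between different knot-types into a question about the geometry of polygons of a single knot-type.

\begin{cor}\label{cor:equiv}
Fix $K$, and fix $A_n$ and $M_n$ as in Theorem~\ref{thm:main}(a). Let $\rho_n$ be the probability that a uniformly random $n$-edge polygon of type $K$ bounds a minimal genus Seifert surface with area at most $A_n$ and sheet number at most $M_n$. Then
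\[
p_n(K)=\rho_n^{-1}\mu_{0_1}^{n+o(n)} .
\]
In particular, \eqref{eq:KE} holds for $K$ if and only if $\rho_n=e^{-o(n)}$.
\end{cor}

\begin{proof}
We have $\rho_np_n(K)=p_n(K;A_n,M_n)$. Apply Theorem~\ref{thm:main}(a).
\end{proof}

The next corollary concerns all polygons of type $K$, weighted by a penalty whose strength tends to zero.

\begin{cor}\label{cor:weight}
Let $q>8$, and suppose that $\beta_n\to0$ and $\beta_nn^{\theta_q}\to\infty$. For every knot-type $K$,
\[
\lim_{n\to\infty}\frac1n\log\sum_{\omega}e^{-\beta_nE_q(\omega)}=\kappa_{0_1},
\]
where the sum is over all $n$-edge polygons of type $K$, up to translation.
\end{cor}

\begin{proof}
Put $Q_n=2/\beta_n$. There are at most $6^n$ polygons, so those with $E_q(\omega)>Q_nn$ contribute at most $6^ne^{-2n}\le1$. The others contribute at most $\mu_{0_1}^{n+o(n)}$, by Theorem~\ref{thm:main}(b). The polygons of Proposition~\ref{prop:lower} have $E_q(\omega)=O(n)$, and hence weight $e^{-o(n)}$. This gives the matching lower bound.
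\end{proof}

Finally, the upper bound does not require the knot-type to be fixed. Taking $Q_n$ constant in Proposition~\ref{prop:uniform}(b) gives the following.

\begin{cor}
Let $q>8$, $Q\geq 1$ and $g_n=o(n)$. The number of $n$-edge polygons with $E_q(\omega)\le Qn$, summed over all knot-types of genus at most $g_n$, is at most $\mu_{0_1}^{n+o(n)}$.
\end{cor}

\section{Discussion}\label{sec:disc}

We have shown that the knot-type does not affect the entropy per monomer in $\Z^3$, as long as the polygon has a Seifert surface of controlled size. The restriction enters in only one place. Lemma~\ref{lem:cut} holds for every polygon of type $K$: apart from at most $4g(K)$ cell curves, the polygon always splits into unknots. What we cannot bound in general is the cost of their wall arcs.

The proof uses only the arc components of $F\cap\partial C$. Closed components may be arbitrarily numerous and complicated, so the method applies to more polygons than Theorem~\ref{thm:main} states. Wall arcs themselves can be very long, for example where several strands are braided over a long distance. A proof of \eqref{eq:KE} along these lines would have to replace such arcs by cheaper ones. Two freedoms are available for this. Each cell curve may be treated with all the others removed, and any wall arcs that make it unknotted may be used, whether or not they come from $F$.

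The power law $n^{f_K}$ needs a much finer argument. Our surgery changes $o(n)$ edges, whereas the surgery in the $2\times1$ tube changes a bounded number \cite{BIA}.

\end{document}
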